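\documentclass[aip,jcp,reprint,amsmath,amssymb,floatfix]{revtex4-1}
\begin{document}

\title{Linear and nonlinear spectroscopy from measured wavefunction trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a numerically exact hybrid quantum-classical method for the spectra
of coupled chromophores and prove bounds on its error and cost. Each harmonic
bath is replaced by a weak measurement, a delayed classical feedback force, and
Gaussian noise, so that only two electronic wavefunctions are propagated. For
Ohmic-Lorentz baths, these trajectories sample the infinitely deep
high-temperature hierarchy, including its standard Matsubara correction, with an
estimator that is bounded by one at all times. The remaining difference from the
full quantum dynamics is removed by an extrapolation, whose error we bound at
every order. Under an explicit high-temperature condition, any response function
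of duration $t$ is obtained to accuracy $\varepsilon$ from
$O(e^{42\Gamma t}\varepsilon^{-9})$ samples, for any number of chromophores.
Here $\Gamma\approx0.05\,\beta^3\lambda\omega_c\Omega^2$, where $\lambda$ is the
reorganization energy, $\omega_c$ is the bath relaxation rate, and $\Omega$ is
the norm of the electronic coupling. The corresponding scale in optimized
stochastic Liouville methods is $\beta\lambda\omega_c$. A weighted variant is
exact for general spectral densities at any temperature. Neither variant uses
weak-coupling theory, a memory cutoff, or the quantum regression theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional electronic spectra record how an excitation and its nuclear
environment relax together during a sequence of laser pulses~\cite{Mukamel}.
They are hard to simulate when the environment is slow, as in pigment-protein
complexes, because the bath still remembers one pulse when the next arrives.
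Fetherolf and Berkelbach~\cite{FB} showed that the second-order
time-convolutionless (TCL2) master equation fails for third-order spectra in
this regime, and that much of the failure is repaired by sampling the slow modes
as static disorder~\cite{FM}. Their frozen-modes scheme (TCL2-FM) has an
adjustable splitting frequency and no error estimate, and its frozen modes
cannot relax at long waiting times. They anticipated a wavefunction version of
similar qualitative accuracy. Here we construct a wavefunction method that is
numerically exact, with an error and a cost that can be bounded in advance.

We consider $N$ two-level chromophores with occupations $n_m=B_m^\dagger B_m$
and the Hamiltonian ($\hbar=1$)
\begin{align}
H&=H_{\rm s}+H_{\rm b}+\sum_m E_m n_m,\\
H_{\rm s}&=H_{\rm d}+H_J,\qquad H_J=\sum_{m\ne n}J_{mn}B_m^\dagger B_n .
\end{align}
The term $H_{\rm d}$ is any real function of the $n_m$. Each $E_m$ is linear in
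the coordinates of its own harmonic bath and has the correlation function
\begin{equation}
C(\tau)=\frac1\pi\int_0^\infty\! d\omega\,J(\omega)
\Big[\coth\frac{\beta\omega}{2}\cos\omega\tau-i\sin\omega\tau\Big],
\end{equation}
for which we assume $\|C\|_1=\int_0^\infty|C|\,d\tau<\infty$. Our strongest
results concern the Ohmic-Lorentz (Drude) spectral density used in
Ref.~\onlinecite{FB},
\begin{equation}
J(\omega)=\frac{2\lambda\omega_c\omega}{\omega_c^2+\omega^2}.
\label{eq:drude}
\end{equation}

The exact methods closest to ours pay for the bath memory in one of two ways.
The hierarchical equations of motion (HEOM)~\cite{TK,IT} and the hierarchy of
pure states~\cite{HOPS,Dyad} propagate auxiliary states, whose number grows
combinatorially with $N$ and with the depth. A stochastic or classical treatment
of part of the bath lowers the depth~\cite{MoixCao,Bose}. Adaptive hierarchies
have recently reached third-order spectra of hundreds of pigments, with
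convergence checked numerically and an approximate factorization at long waiting
times~\cite{Gera}. The stochastic Liouville--von Neumann (SLN)
equation~\cite{SG} needs no auxiliary states, but its complex noise makes the
variance grow exponentially. This growth can be halted by assuming a finite
memory time~\cite{Stock16} or slowed by optimizing the noise~\cite{Imai,SS}. For
Eq.~(\ref{eq:drude}) at high temperature, the optimized imaginary noise of
Ref.~\onlinecite{SS} has a power of order $\beta\lambda\omega_c$. The same scale
appears when the rigorous estimates of Refs.~\onlinecite{Masch,LiuLu}, which
depend on the integrated modulus of an error in $C$, are applied to the usual
Markovian treatment of the Matsubara terms.

Our starting point is the known fact that a classical variable can respond
consistently to a quantum system that is weakly measured, at the price of a
trade-off between decoherence and noise~\cite{KTM,Opp,Diosi,Tilloy}. This
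framework has produced thermalizing overdamped models~\cite{LM}, non-Markovian
positivity conditions~\cite{TT}, and hybrid embeddings of a bath~\cite{Vadimov}.
Extrapolation in added noise is also an existing idea~\cite{Temme,Cirio}. We
combine the two and control the outcome uniformly in $N$. Results 1 and 2 below
give an exact estimator with a deterministic bound and determine its best growth
rate for Eq.~(\ref{eq:drude}). Results 3 and 4, which are the main ones, replace
the scale $\beta\lambda\omega_c$ by $\beta^3\lambda\omega_c\Omega^2$. We are not
aware of an earlier method with such a guarantee. All results are analytical,
and no simulations are reported.

\section{Spectroscopy, influence functionals, and operator insertions}
\label{sec:spec}

An optical response function is a sum of Liouville pathways~\cite{Mukamel},
\begin{equation}
R={\rm Tr}\big\{\mathcal V_P\mathcal G(t_{P-1})\cdots
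\mathcal V_2\mathcal G(t_1)\mathcal V_1\,|0\rangle\langle0|
\rho_{\rm b}^{\rm eq}\big\},
\end{equation}
where $\mathcal G(\tau)\rho=e^{-iH\tau}\rho e^{iH\tau}$. Each $\mathcal V_j$
multiplies from the left or the right by $\sum_m\mu_mB_m^\dagger$ or its
adjoint. We call all $P$ of these operators pulses, including the final
emission, and divide each by its norm on the exciton manifold where it acts, so
that $|R|\le1$. The total duration is $t=\sum_jt_j$.

Between pulses, the ket and the bra contain definite numbers $q$ and $q'$ of
excitons. Let $\bar q$ be the largest value of $q+q'$, and let $\Omega$ be the
largest norm of $H_J$ on a manifold that is visited. At third order, $P=4$,
$\bar q\le3$, and $\Omega\le2\max_m\sum_n|J_{mn}|$.

A Dyson expansion in $H_J$ turns $R$ into a sum over ket and bra paths
$x(\tau),x'(\tau)\in\{0,1\}^N$. With $u=x-x'$ and $v=(x+x')/2$, the
Feynman--Vernon formula~\cite{FV} is $R=\int\mathcal D\,e^{-\Phi}$, where
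$\mathcal D$ contains the amplitudes of the isolated system and
\begin{align}
\Phi&=\int_0^t\!d\tau\!\int_0^\tau\!d\tau'\,u(\tau)\cdot
\big[C(\tau-\tau')x(\tau')\nonumber\\
&\hspace{9em}-C^*(\tau-\tau')x'(\tau')\big]\label{eq:phi}\\
&=\sum_m\Big[\tfrac12\langle u_m,Su_m\rangle-i\langle u_m,\chi v_m\rangle\Big].
\end{align}
Here $S$ and $\chi$ denote convolution with the noise kernel ${\rm Re}\,C(\tau)$
and the causal response $-2\theta(\tau){\rm Im}\,C(\tau)$. Their Fourier
transforms are $S(\omega)=J(\omega)\coth(\beta\omega/2)$ and $\chi(\omega)$.

The path $u$ vanishes outside $[0,t]$ and changes only at \textit{events}, which
are the pulses and the hops generated by $H_J$. Its jump $d_j$ at event $j$ has
$|d_j|^2=1$ for a pulse and $|d_j|^2=2$ for a hop. For finite $N$, the number of
hops has finite exponential moments under $|\mathcal D|$, which justifies the
limits and derivatives taken below.

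Our error estimates rest on one observation. Call a path weight
\textit{physical} if it results from tracing over an environment that couples
unitarily to the $n_m$. Harmonic baths, real classical noise, and products of
such weights are physical. A path integral with a physical weight and additional
operators inserted at fixed times is the trace of a density operator against
unitary propagators and those operators. \textit{Its modulus is therefore at
most the product of the norms of the inserted operators.} The bound extends to
continuous baths and white noise by dominated convergence.

To avoid factors of $N$, we write every scalar product over sites as
$a\cdot b=\mathbb E_z[(z\cdot a)(z\cdot b)]$, with independent random signs
$z_m=\pm1$ (compare the random phases of Ref.~\onlinecite{HLX}). Let
$A_z=\sum_mz_mn_m$. The cost of a factor in the integrand, meaning its
contribution to the product of norms, follows from three rules.

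(a) A factor $z\cdot x(\tau)$ or $z\cdot x'(\tau)$ inserts $A_z$ and costs $q$
or $q'$. Hence $z\cdot u(\tau)$ costs at most $\bar q$.

(b) By the Dyson expansion, a sum over $k$ distinct hops of a path is a $k$-fold
time integral with $k$ insertions of $\mp iH_J$. We call these hops
\textit{marked}. Marking a hop costs $\Omega\,d\tau$ per branch, or
$2\Omega\,d\tau$ in total.

(c) A factor $z\cdot d_j$ replaces the operator $Y$ of event $j$ by
$\pm[A_z,Y]$. For a pulse, this only changes the signs of the $\mu_m$, which is
a diagonal unitary transformation, so the cost is 1. For a marked hop, $Y$
changes $A_z$ by $0$ or $\pm2$. Then $i[A_z,Y]=UYU^\dagger-U^\dagger YU$ with
$U=e^{i\pi A_z/4}$, so the cost is 2. Both statements can be iterated.

\section{Model and Methods}

\subsection{Discretized influence functional}

We divide $[0,t]$ into $L$ cells of length $h$, with the pulses on cell
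boundaries. Let $\bar x$ and $\bar x'$ be the paths held at their midpoint
values in each cell, and let $\bar\Phi=\Phi[\bar x,\bar x']$. Then
$R_h=\int\mathcal D\,e^{-\bar\Phi}$ is a split-operator path
sum~\cite{Makri} with no memory truncation. In terms of the midpoint values,
\begin{equation}
\bar\Phi=\sum_m\Big[\frac h2u_m^{\sf T}S_hu_m-ih\,u_m^{\sf T}\chi_hv_m\Big].
\end{equation}
The $(k,j)$ element of $S_h$ or $\chi_h$ is $1/h$ times the integral of the
corresponding kernel over cells $k$ and $j$. In particular, $\chi_h$ is lower
triangular. The discretization error obeys
\begin{equation}
|R-R_h|\le4\bar q\,\Omega\,h\,t\,\|C\|_1 .
\label{eq:trotter}
\end{equation}

To see this, consider the weight $e^{-\vartheta\Phi-(1-\vartheta)\bar\Phi}$ for
$0\le\vartheta\le1$. It is physical, since it describes one bath coupled
continuously and a second that evolves by a time $h$ in an instantaneous kick at
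each midpoint. Differentiation in $\vartheta$ inserts $\bar\Phi-\Phi$. Up to
sign, its integrand is
\begin{equation*}
(u-\bar u)\cdot[Cx-C^*x']+\bar u\cdot[C(x-\bar x)-C^*(x'-\bar x')],
\end{equation*}
with the time arguments of Eq.~(\ref{eq:phi}). Each difference is a sum of jumps
over the hops in an interval no longer than $h/2$. By rules (a)--(c), each of
the two terms costs at most $2\bar q\Omega h|C|$, and integration gives
Eq.~(\ref{eq:trotter}). The argument also covers added white noise, provided
that its weight is included in $\|C\|_1$.

\subsection{Trajectories with measured modes}

Choose a measurement strength $\gamma>0$, a real constant $c$, and a rate
$\kappa\ge0$ such that
\begin{equation}
\gamma+\frac{|\chi(\omega)+c|^2}{4\gamma}\le S(\omega)+\kappa
\quad\text{for all }\omega.
\label{eq:cond}
\end{equation}
The two terms on the left will be the back-action of the measurement and the
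noise fed back from its record. The constant $c$ is a counterterm of the kind
used in SLN simulations~\cite{SS}. With $G=\chi_h+c$, define
\begin{equation}
\Sigma=S_h+\kappa-\gamma-GG^{\sf T}/4\gamma .
\end{equation}
This matrix is positive semidefinite. Indeed, for a real vector $u$, let $\phi$
be the step function with values $u_k/\sqrt h$. Then
$u^{\sf T}S_hu=\langle\phi,S\phi\rangle$, while $|G^{\sf T}u|$ is the norm of
the projection of $(\chi+c)^\dagger\phi$ onto step functions. Dropping the
projection and using Parseval's identity with Eq.~(\ref{eq:cond}) gives
$u^{\sf T}\Sigma u\ge0$.

As in other doubled-space methods~\cite{BKP,Dyad}, a trajectory carries a ket
$\psi$ and a bra $\psi'$. Both are unit vectors, initially $|0\rangle$, and they
are accompanied by a number $w$, initially 1. For each site, we draw an
independent real Gaussian vector $\xi_m$ with mean zero and covariance
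$\Sigma/h$. Cell $k$ is then traversed as follows.
\begin{enumerate}
\item Propagate $\psi$ and $\psi'$ with $e^{-iH_{\rm s}h/2}$.
\item Select one of them with a fair coin, and draw a configuration $x$ from its
Born probabilities. Draw the record $y_{mk}$ from a Gaussian with mean $x_m$ and
variance $1/(4\gamma h)$. Apply
\begin{equation}
M=\Big(\frac{2\gamma h}{\pi}\Big)^{N/4}e^{-\gamma h\sum_m(y_{mk}-n_m)^2}
\end{equation}
to both vectors. If their squared norms are now $\varrho$ and $\varrho'$,
normalize them and multiply $w$ by
$2\sqrt{\varrho\varrho'}/(\varrho+\varrho')$.
\item Form the force
\begin{equation}
f_{mk}=\xi_{mk}-\sum_{j\le k}G_{kj}y_{mj}+\frac c2,
\label{eq:force}
\end{equation}
and draw independent centered Gaussians $\eta_{mk}$ with variance $\kappa/h$.
Apply $\exp[-ih\sum_m(f_{mk}\pm\eta_{mk})n_m]$, with the upper sign for $\psi$
and the lower sign for $\psi'$.
\item Propagate both vectors with $e^{-iH_{\rm s}h/2}$.
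\end{enumerate}
At a pulse, we apply the dipole operator to the appropriate vector, normalize
the result, and multiply $w$ by the norm removed. If that norm vanishes, the
trajectory contributes zero. The output is $X=w\langle\psi'|\psi\rangle$.

\medskip\noindent\textbf{Result 1.} \textit{If Eq.~(\ref{eq:cond}) holds, then
$|X|\le1$ on every trajectory and}
\begin{equation}
R_h=W\,\mathbb E[X],\qquad W=\exp\Big[\kappa\int_0^t(q+q')\,d\tau\Big].
\label{eq:exact}
\end{equation}

The bound holds because no factor of $w$ exceeds one. To prove the identity,
note that $(\varrho+\varrho')/2$ is the conditional probability density of the
record in step 2. Multiplying $w|\psi\rangle\langle\psi'|$ by these densities
undoes all normalizations. Hence $\mathbb E[X]$ is the overlap of the
unnormalized vectors, integrated over $y$ and averaged over $\xi$ and $\eta$.

Now expand this overlap in the configurations at the midpoints. For one site and
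one cell, the two measurement operators give
\begin{equation}
\sqrt{2\gamma h/\pi}\;e^{-2\gamma h(y-v)^2}\,e^{-\gamma hu^2/2},
\end{equation}
and step 3 gives $e^{-ihfu-ih\eta(x+x')}$. For fixed paths, $y$ is therefore a
Gaussian with mean $v$ and variance $1/(4\gamma h)$. The three Gaussian averages
produce, for each site, the exponent
\begin{align}
&-\frac h2u^{\sf T}\Big[\gamma+\frac{GG^{\sf T}}{4\gamma}+\Sigma\Big]u
+ih\,u^{\sf T}Gv\nonumber\\
&\qquad-\frac{ihc}{2}\sum_ku_k-\frac{\kappa h}{2}\sum_k(x_k+x_k')^2 .
\end{align}
The bracket equals $S_h+\kappa$. Because occupations are 0 or 1, we have
$u_kv_k=u_k/2$, so the terms in $c$ cancel. For the same reason,
$u_k^2+(x_k+x'_k)^2=2(x_k+x'_k)$. Summing over sites leaves
$-\bar\Phi-\kappa\int(q+q')\,d\tau$, which proves Eq.~(\ref{eq:exact}).

The mean of Eq.~(\ref{eq:force}) contains the Ehrenfest reaction force, which
builds up the Stokes shift, while its fluctuations produce spectral diffusion.
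The record and the noise are carried across the pulses, so no regression
hypothesis is needed. The role of $\eta$ is to convert unwanted dephasing into
the known factor $W$, in the spirit of embeddings of negative decay
rates~\cite{Breuer}.

Equation~(\ref{eq:cond}) can be satisfied at any temperature, for example with
$c=0$, $\gamma=\sup|\chi|/2$, and $\kappa=2\gamma$. Since
$S\ge2J/(\beta\omega)$, another solution is $c=0$ and
$\kappa=\gamma=\beta\sup_\omega[\omega|\chi|^2/(8J)]$, whenever this is finite.
For a sum of spectral densities, the triples $(\gamma,c,\kappa)$ of the
components may be added, by the Cauchy--Schwarz inequality.

\subsection{Ohmic-Lorentz baths}

Let $b=\beta\omega_c/2$. For $b<\pi$, the correlation function of
Eq.~(\ref{eq:drude}) at $\tau>0$ is
\begin{align}
C(\tau)&=\lambda\omega_c(\cot b-i)e^{-\omega_c\tau}+C_{\rm M}(\tau),\\
C_{\rm M}(\tau)&=\sum_{l\ge1}C_le^{-\nu_l\tau},\qquad
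C_l=\frac{4\lambda\omega_c\nu_l}{\beta(\nu_l^2-\omega_c^2)}>0,
\end{align}
with $\nu_l=2\pi l/\beta$. We write $\nu=\nu_1$ and define
\begin{align}
\Delta&=\sum_l\frac{C_l}{\nu_l}=\lambda\Big(\frac1b-\cot b\Big)
\ge\frac{\lambda b}{3},\\
\sigma^2&=\sum_l\frac{C_l}{\nu_l^2}
\approx\frac{\zeta(3)}{2\pi^3}\beta^2\lambda\omega_c\quad(b\ll\pi).
\end{align}
The Ishizaki--Tanimura correction~\cite{IT,Fay} replaces $C_{\rm M}(|\tau|)$ by
$2\Delta\delta(\tau)$. We call the resulting function $C_{\rm IT}$. Its
influence functional is the one represented by the corrected high-temperature
HEOM at infinite depth.

\medskip\noindent\textbf{Result 2.} \textit{For the exact Ohmic-Lorentz bath at
any temperature, the smallest rate allowed by Eq.~(\ref{eq:cond}) is}
\begin{equation}
\kappa=\frac{\lambda b}{1+\sqrt{1+b^2}}\le\frac{\beta\lambda\omega_c}{4}.
\label{eq:kappa}
\end{equation}
\textit{For $C_{\rm IT}$, the choice $\kappa=0$ is allowed whenever
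$\beta\omega_c<2\pi$.}

\medskip
Both baths have $\chi=2\lambda\omega_c/(\omega_c-i\omega)$. With
$\ell=\omega_c^2/(\omega_c^2+\omega^2)$, this gives
\begin{equation}
|\chi+c|^2=\ell\,(2\lambda+c)^2+(1-\ell)\,c^2 .
\end{equation}
Both also satisfy $S\ge\ell S_0+(1-\ell)S_\infty$, with equality at $\omega=0$
and as $\omega\to\infty$. Here $S_0=2\lambda/b$, while $S_\infty=0$ for the
exact bath and $S_\infty=2\Delta$ for $C_{\rm IT}$. It is therefore necessary
and sufficient to check the two endpoints. With $a_0=S_0+\kappa$ and
$a_\infty=S_\infty+\kappa$, these require
\begin{equation*}
|2\lambda+c|\le2\sqrt{\gamma(a_0-\gamma)},\qquad
|c|\le2\sqrt{\gamma(a_\infty-\gamma)} .
\end{equation*}
Adding them and using the Cauchy--Schwarz inequality gives
$\lambda^2\le a_0a_\infty$. Conversely, if $\lambda^2\le a_0a_\infty$, both are
satisfied by
\begin{equation}
\gamma=\frac{a_0a_\infty}{a_0+a_\infty},\qquad
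c=-\frac{2\lambda a_\infty}{a_0+a_\infty}.
\end{equation}
For the exact bath, solving $\kappa(S_0+\kappa)=\lambda^2$ gives
Eq.~(\ref{eq:kappa}). For $C_{\rm IT}$, we have
$S_0S_\infty=4\lambda\Delta/b\ge4\lambda^2/3$, so $\kappa=0$ suffices.

Thus \textit{the infinitely deep high-temperature hierarchy can be sampled with
$W=1$ at all times}, whatever the values of $N$, $\lambda$, and $J_{mn}$.

\section{Results}

\subsection{Error bounds at long times}

The function $C_{\rm IT}$ differs from the exact one by a real noise with the
nonnegative spectrum
\begin{equation}
D(\omega)=\sum_l\frac{2C_l}{\nu_l}\frac{\omega^2}{\omega^2+\nu_l^2}.
\end{equation}
Consider the family $C_s=C+s(C_{\rm IT}-C)$. Its influence functional is
physical for $s\ge0$. For $s\ge1$, its noise spectrum is at least that of
$C_{\rm IT}$, so it can be sampled with $W=1$.

The added noise is fast, and its main effect is a Debye--Waller reduction of the
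couplings and dipoles, as in polaron theory~\cite{SH}. We compensate for this
effect by defining
\begin{equation}
F(s)=e^{Ps\sigma^2/2}\,R\big[C\to C_s,\ H_J\to e^{s\sigma^2}H_J\big].
\label{eq:F}
\end{equation}
The exact answer is $F(0)$. Let $\Omega_s=e^{s\sigma^2}\Omega$,
$K_a=P+2(a-1)$, and $w_a=P+4(a-1)$.

\medskip\noindent\textbf{Result 3.} \textit{For $\beta\omega_c<2\pi$, all
$s\ge0$, and all $p\ge1$, the $p$th derivative of $F$ satisfies}
\begin{equation}
|F^{(p)}(s)|\le e^{Ps\sigma^2/2}\prod_{a=1}^p
\sigma^2\Big[\frac{16\Omega_s^2t}{\nu}+\min(Y_a,Z_a)\Big],
\label{eq:deriv}
\end{equation}
\textit{where}
\begin{equation*}
Y_a=\frac{w_a^2}{2}+\frac{8w_a\Omega_s}{\nu},\qquad
Z_a=K_a\Big(2\bar q^2+1+\frac{4\Omega_s}{\nu}\Big).
\end{equation*}

The right-hand side does not involve $N$ or $H_{\rm d}$, and it depends on the
coupling to the bath only through $\sigma^2$. The idea of the proof is that,
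after compensation, the added noise acts only when two events occur within about
$1/\nu$ of each other.

The added noise multiplies each path by $e^{-sQ}$, where
\begin{align}
Q&=\Delta\!\int\!d\tau\,|u(\tau)|^2-\!\int\!d\tau\!\int_0^\infty\!\!dr\,
C_{\rm M}(r)\,u(\tau)\cdot u(\tau+r)\nonumber\\
&=\int dm(I)\,|u(\tau+r)-u(\tau)|^2 .
\end{align}
In the second line, $I=(\tau,\tau+r)$ is a time interval and
$dm=\frac12C_{\rm M}(r)\,dr\,d\tau$ is a positive measure on intervals. We have
used $\int_0^\infty C_{\rm M}\,dr=\Delta$. For any fixed time $\tau_0$,
\begin{equation}
\int_{I\ni\tau_0}\!dm=\frac{\sigma^2}{2},\qquad
\int_{I\ni\tau_0}\!|I|\,dm=\sum_l\frac{C_l}{\nu_l^3}\le\frac{\sigma^2}{\nu}.
\label{eq:moments}
\end{equation}

For a path with $N_{\rm hop}$ hops, the compensation in Eq.~(\ref{eq:F})
supplies the factor $\exp[s\sigma^2(N_{\rm hop}+P/2)]$. By
Eq.~(\ref{eq:moments}), its exponent equals $s\int dm\sum_{j\in I}|d_j|^2$.
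Therefore $F(s)=\int\mathcal D\,e^{-\Phi-s\tilde Q}$, with
\begin{subequations}
\begin{align}
\tilde Q&=\int dm\Big[|u(\tau+r)-u(\tau)|^2-\sum_{j\in I}|d_j|^2\Big]
\label{eq:Qa}\\
&=\int dm\sum_{i,j\in I,\ i\ne j}d_i\cdot d_j .
\label{eq:Qb}
\end{align}
\end{subequations}
It follows that $F^{(p)}(s)$ is $e^{Ps\sigma^2/2}$ times a path integral with
the physical weight $e^{-\Phi-sQ}$, the coupling $e^{s\sigma^2}H_J$, and the
insertion $(-\tilde Q)^p$.

We expand the $p$ factors of $\tilde Q$ one at a time, using independent signs
$z$ for each. At the $a$th factor, call the pulses and the previously marked
hops \textit{old}, and all other hops \textit{new}. Each factor will mark at
most two hops, so there are at most $K_a$ old events. By rule (c), the cost of a
factor $z\cdot d_j$, summed over the old events, is at most $w_a$. Marking a new
hop and attaching $z\cdot d_j$ to it costs $4\Omega_s\,d\tau$.

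The first way to expand the $a$th factor is to use Eq.~(\ref{eq:Qb}) for all
intervals. By Eq.~(\ref{eq:moments}), pairs of new hops cost at most
\begin{equation}
\int dm\,\big(4\Omega_s|I\cap[0,t]|\big)^2\le16\Omega_s^2\,t\,\sigma^2/\nu .
\label{eq:newnew}
\end{equation}
Pairs of one old event and one new hop cost at most
$2w_a\cdot4\Omega_s\sigma^2/\nu$. Pairs of old events cost at most
$w_a^2\sigma^2/2$. The last two contributions add to $\sigma^2Y_a$.

The second way is to use Eq.~(\ref{eq:Qb}) only for intervals that contain no
old event. These again cost at most Eq.~(\ref{eq:newnew}). The remaining
intervals have measure at most $K_a\sigma^2/2$, and for them we use
Eq.~(\ref{eq:Qa}), which has three parts:
\begin{itemize}
\item The squared increment costs $(2\bar q)^2$ by rule (a), and so contributes
at most $2\bar q^2K_a\sigma^2$.
\item The old events in the sum have $|d_j|^2\le2$, and so contribute at most
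$K_a\sigma^2$.
\item The new hops in the sum have $|d_j|^2=2$ and cost $2\Omega_s\,d\tau$ by
rule (b), and so contribute at most $4K_a\Omega_s\sigma^2/\nu$.
\end{itemize}
These contributions add to $\sigma^2Z_a$.

Either expansion may be chosen for each $a$, and both bounds are uniform in the
times of the old events. Integrating over the choices made for the factors
$p,p-1,\dots,1$, in that order, proves Eq.~(\ref{eq:deriv}).

We can now recover $F(0)$ from values that are sampled with $W=1$. Let $F_p$ be
the value at $s=0$ of the polynomial that interpolates $F$ at distinct nodes
$s_1,\dots,s_p\ge1$. The Hermite--Genocchi form of the interpolation remainder,
which holds for complex-valued functions, gives
\begin{equation}
|R-F_p|\le\frac{s_1\cdots s_p}{p!}\max_{0\le s\le\max_j s_j}|F^{(p)}(s)| .
\label{eq:interp}
\end{equation}
For $s_j=j$, the prefactor is one and
\begin{equation}
F_p=\sum_{j=1}^p(-1)^{j+1}\binom pjF(j).
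\label{eq:rich}
\end{equation}
The case $p=1$ is a single simulation without extrapolation.

\subsection{Computational cost}

Arbitrary accuracy is reached with more closely spaced nodes. Define
\begin{equation}
g=\sigma^2\Big(2\bar q^2+1+\frac{4\Omega_2}{\nu}\Big),\qquad
\Gamma=\frac{16\sigma^2\Omega_2^2}{\nu}.
\end{equation}
For small $b$ and $\sigma^2$, we have
$\Gamma\approx4\zeta(3)\pi^{-4}\beta^3\lambda\omega_c\Omega^2$.

\medskip\noindent\textbf{Result 4.} \textit{Suppose that $\beta\omega_c<2\pi$
and $g\le1/16$. For every $N$, $t$, and $0<\varepsilon<1$, the exact pathway $R$
can be estimated with root-mean-square error at most $\varepsilon$ from
$O(e^{42\Gamma t}\varepsilon^{-9})$ samples. Each sample consists of
$O(1+\Gamma t+\log\varepsilon^{-1})$ trajectories, and the implied constants
depend only on $P$. At fixed $P$, the total cost is $e^{O(\Gamma t)}$ times a
polynomial in $N$, $t$, $1/\varepsilon$, $\Omega$, and $\|C\|_1+\Delta$.}

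\medskip
To prove this, set $\alpha=\Gamma t+Pg$. For $0\le s\le2$, the $a$th factor in
Eq.~(\ref{eq:deriv}) is at most $\alpha+2g(a-1)$. The binomial series gives
\begin{equation}
\sum_{p\ge0}\frac{4^p}{p!}\prod_{a=1}^p[\alpha+2g(a-1)]
=(1-8g)^{-\alpha/2g}\le e^{6\alpha},
\end{equation}
where we used $-\ln(1-8g)\le12g$ for $g\le1/16$. With the nodes
$s_j=1+(j-1)/p<2$, Eq.~(\ref{eq:interp}) becomes
\begin{equation}
|R-F_p|\le e^{P\sigma^2+6\alpha}\,2^{-p}.
\end{equation}
We take the smallest $p$ for which this is at most $\varepsilon/3$, so that
$2^p=O(e^{6\Gamma t}/\varepsilon)$.

The moduli of the Lagrange coefficients in $F_p$ sum to
\begin{equation}
\Lambda\le\sum_{j=0}^{p-1}\frac{(2p)^{p-1}}{j!\,(p-1-j)!}
=\frac{(4p)^{p-1}}{(p-1)!}\le(4e)^p\le2^{3.45p}.
\end{equation}
One sample combines one trajectory at each node, and its modulus is at most
$e^{P\sigma^2}\Lambda$ by Result 1. Hence
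$\lceil9e^{2P\sigma^2}\Lambda^2/\varepsilon^2\rceil$ samples give a statistical
error of at most $\varepsilon/3$. This is the stated sample count.

Finally, $\|C_s\|_1\le\|C\|_1+4\Delta$ for $s\le2$. By Eq.~(\ref{eq:trotter}),
the time-step error is at most $\varepsilon/3$ once
\begin{equation}
L\ge12\,e^{P\sigma^2}\Lambda\,\bar q\,\Omega_2\,t^2
(\|C\|_1+4\Delta)/\varepsilon .
\end{equation}
Let $N_{\rm s}$ be the dimension of the largest manifold visited, which is
$O(N^2)$ at third order. The electronic propagators and a factorization of
$\Sigma$ are computed once per node, at a cost $O(N_{\rm s}^3+L^3)$. Each
trajectory then costs $O(LN_{\rm s}^2+NL^2)$, which completes the proof.

Results 3 and 4 hold unchanged for a finite sum of Ohmic-Lorentz terms, each
with $\beta\omega_c<2\pi$. One adds their coefficients $C_l$ and their
parameters $\gamma$ and $c$.

\subsection{Linear and third-order spectroscopy of a model dimer}

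To show the size of the bounds, we evaluate them for the dimer of
Ref.~\onlinecite{FB}. It has $\Omega=J_{12}=100$~cm$^{-1}$,
$\omega_c^{-1}=300$~fs, and $\lambda=50$~cm$^{-1}$, at a temperature of 300~K.
The parameter that controls TCL2 is $\lambda/(\beta\omega_c^2)\approx33$. In
contrast, the quantities that control the present method are
\begin{gather*}
\sigma^2=3.95\times10^{-4},\qquad g=7.6\times10^{-3},\\
\kappa^{-1}=5.0~{\rm ps},\qquad\Gamma^{-1}=110~{\rm ps},
\end{gather*}
with $g$ evaluated at third order. The condition of Result 4 also holds at
$\lambda=150$~cm$^{-1}$, the strongest coupling shown in that work. The errors
quoted below exclude sampling and time-step errors, which are bounded by
Result 1 and Eq.~(\ref{eq:trotter}).

For linear absorption, $P=2$, and $F(1)$ differs from the exact normalized
dipole correlation function by less than $0.005$ up to 300~fs. For population
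dynamics starting from a single site, the initial state and the observable are
diagonal. The path $u$ then has no jump at either end, and the proof of Result 3
applies with $P=0$. The error in a site population grows by at most $0.0091$ per
picosecond. In this case $\psi=\psi'$ and $w=1$, so the method is an ordinary
normalized stochastic Schr\"odinger equation.

\begin{table}[t]
\caption{Upper bounds on $|R-F_p|$ for any normalized third-order pathway of the
dimer, from Eqs.~(\ref{eq:deriv})--(\ref{eq:rich}). The second column is the sum
of the moduli of the coefficients in Eq.~(\ref{eq:rich}). The entries are values
of the analytical bound, rounded up.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{cccc}
$p$ & $2^p-1$ & $t=1$~ps & $t=10$~ps\\ \hline
1 & 1 & $1.4\times10^{-2}$ & $9.6\times10^{-2}$\\
2 & 3 & $3.2\times10^{-4}$ & $1.1\times10^{-2}$\\
3 & 7 & $1.3\times10^{-5}$ & $1.3\times10^{-3}$
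\end{tabular}
\end{ruledtabular}
\end{table}

For third-order spectra, the weighted estimator is exact with
$W\le\exp[\kappa(t_1+2t_2+3t_3)]$. This is less than 2 for $t\le1$~ps, but it
reaches about 55 when the waiting time is 10~ps. At such times extrapolation is
preferable. As Table~\ref{tab:bounds} shows, $p=3$ gives an error of at most
$0.13\%$ at $t=10$~ps with an estimator bounded by about 7. The same numbers
hold for an aggregate of any size with the same bath and the same $\Omega$.

\section{Conclusions}

We have shown that the slow modes that TCL2-FM freezes can instead be driven by
a measurement record. The resulting trajectories retain the $N_{\rm s}^2$ cost
of wavefunction propagation, and they include bath relaxation and the
correlations that violate the quantum regression theorem. For Ohmic-Lorentz
baths, they reproduce the corrected high-temperature hierarchy without any
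growth of the variance bound. They reach the full quantum result at a cost whose
exponential rate falls as the inverse cube of the temperature. That rate also
vanishes for a static bath, which is the limit most demanding for hierarchies.

Several limitations remain. The cost of arbitrary accuracy is still exponential
at times much longer than $1/\Gamma$. The constants in Result 4 are not
optimized, and for $\beta\Omega\gtrsim1$ the weighted estimator has the smaller
exponent. The rate in Eq.~(\ref{eq:kappa}) is optimal only within the family
defined by Eq.~(\ref{eq:cond}). Sharp vibrational resonances make $\kappa$ large
and are not covered by Results 3 and 4. Our errors are absolute errors in
normalized pathways, so cancellation between pathways in a large aggregate
requires a correspondingly smaller $\varepsilon$.

Finally, the practical efficiency of the method has yet to be tested. Because a
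trajectory contains only electronic amplitudes and classical variables, it would
be natural to combine it with adaptive bases and local sampling of the
dipoles~\cite{Gera}.

\end{document}
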